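\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Higher Cohomology on Cotangent Bundles of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
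Let $\Fl$ be the variety of complete flags in $\C^n$. We determine the degrees in which the pullback to $T^*\Fl$ of an arbitrary coherent sheaf $\Fc\neq0$ has cohomology. They are all the integers from $0$ to the largest $q-p$ with $H^q(\Fl,\Omega^p\otimes\Fc)\ne0$. Moreover, the supports of the cohomology groups form a decreasing chain in the nilpotent cone. For the line bundle of an arbitrary weight $\lambda$, the cohomology vanishes above the number of positive roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\le-2$. In the degree given by the number of inversions of $\lambda$, it is generated by the corresponding Borel--Weil--Bott group. This extends Broer's vanishing and generation theorems in type $A$ to all weights. An appendix treats vanishing for the other classical groups, and generic weights on any $T^*(G/P)$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

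\section{Introduction}

We work over $\C$. Let $\Fl$ be the flag variety of $V=\C^n$, let $\g=\End(V)$, and let $\pi:T^*\Fl\to\Fl$ be the projection. For a coherent sheaf $\Fc$ on $\Fl$, put
\[
\HH^i(\Fc):=H^i(T^*\Fl,\pi^*\Fc)=\bigoplus_{k\ge0}H^i(\Fl,\Fc\otimes S^kT_{\Fl}).
\]
Through the Springer map, this is a finitely generated graded $\C[\g]$-module supported on the nilpotent cone. The basic case is the line bundle $\Oc(\lambda)$ of a weight $\lambda\in\Z^n$, for which we write $\HH^i(\lambda)$.

For dominant $\lambda$, Broer \cite{Br93} proved that $\HH^i(\lambda)=0$ for $i>0$, and that $\HH^0(\lambda)$ is generated by its degree-zero part. Grantcharov \cite{Gr} recently established both statements for the vector bundles of dominant highest weight on all $T^*(\mathrm{SL}_n/P)$. These are the cotangent analogues of the dominant case of the Borel--Weil--Bott theorem. This article is about the remaining weights, where higher cohomology does occur.

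Our first result identifies the nonzero degrees, and it needs no equivariance. For $\Fc\neq0$, set
\[
d(\Fc):=\max\{q-p: H^q(\Fl,\Omega^p\otimes\Fc)\ne0\},\qquad d(\lambda):=d(\Oc(\lambda)).
\]

\begin{thm*}[Theorem \ref{rigid}]
For every nonzero coherent sheaf $\Fc$ on $\Fl$,
\[
\Supp\HH^0(\Fc)\supseteq\Supp\HH^1(\Fc)\supseteq\Supp\HH^2(\Fc)\supseteq\cdots,
\]
and $\HH^i(\Fc)\neq0$ if and only if $0\le i\le d(\Fc)$.
\end{thm*}

Thus the vanishing of one group forces the vanishing of all higher ones, even locally on the nilpotent cone. On $\Fl$ itself, by contrast, a line bundle has at most one nonzero group.

The next two results concern the upper end of this interval. An \emph{inversion} of $\lambda$ is a pair $a<b$ with $\lambda_a<\lambda_b$. Let $\ell(\lambda)$ be the number of inversions, and let $\ell_2(\lambda)$ be the number of those with $\lambda_b-\lambda_a\ge2$.

\begin{thm*}[Theorem \ref{vanishing}]
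For every $\lambda\in\Z^n$ and every $i>\ell_2(\lambda)$, we have $\HH^i(\lambda)=0$.
\end{thm*}

\begin{thm*}[Theorem \ref{generation}]
For every $\lambda\in\Z^n$, multiplication gives a surjection
\[
\C[\g]\otimes H^{\ell(\lambda)}(\Fl,\Oc(\lambda))\longrightarrow\HH^{\ell(\lambda)}(\lambda).
\]
\end{thm*}

Broer's two theorems in type $A$ are the case $\ell(\lambda)=0$. In Section \ref{applications} we deduce that the nonzero degrees are exactly $0,1,\dots,\ell(\lambda)$ if and only if every inversion satisfies $\lambda_b-\lambda_a>b-a$. We also give lower bounds for $d(\lambda)$ valid for all weights. When $\lambda+2\rho$ is antidominant, we find the support of every cohomology group.

Earlier work has mostly sought conditions under which all higher cohomology vanishes. Hesselink \cite{He} treated the structure sheaf. Andersen--Jantzen \cite{AJ} and Broer \cite{Br93} treated dominant weights, and Kumar--Lauritzen--Thomsen \cite{KLT} treated good positive characteristic. For partial flag varieties see \cite{Br94,Ha,Ka,Gr}, and see \cite{So} for some antidominant line bundles over Grassmannians.

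The results closest to ours are in \cite{Br93,Br97}. There Broer shows, in every type, that all higher cohomology vanishes exactly when $\langle\lambda,\alpha^\vee\rangle\ge-1$ for all positive roots $\alpha$. In type $A$ this is the condition $\ell_2(\lambda)=0$. For other weights he bounds the nonzero degrees by the \emph{combinatorial height} of $\lambda$. This is the length of a longest chain of dominant weights from the least dominant weight above $\lambda$ to the dominant conjugate of $\lambda$. It tends to infinity along the multiples of any non-dominant weight, whereas our bound is attained by all large multiples. Theorem \ref{vanishing} also extends to all weights, in type $A$, the line bundle case of his Dolbeault vanishing theorem \cite{Br97}; see Corollary \ref{dolbeault}.

We prove Theorem \ref{rigid} on the Grothendieck resolution by comparing two estimates at a matrix with an eigenvalue of multiplicity $m$. A depth argument, in the spirit of the acyclicity lemma of Peskine--Szpiro \cite{PS}, pushes any cohomology lying above a gap upward by $m-1$ degrees. On the other hand, one copy of the eigenvalue can be separated from the others at a cost of at most $\dim\mathbf P^{m-1}=m-1$ degrees. Since the two numbers agree, such cohomology would persist to regular semisimple matrices, where there is none.

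Theorems \ref{vanishing} and \ref{generation} are proved together by the Kempf--Lascoux--Weyman method \cite{We03}. The induction on $n$ is the one Weyman used for the equations of nilpotent orbit closures \cite{We89}; see also \cite{SW}. What makes it work for all weights is the bound on syzygies in Lemma \ref{window}.

In the appendix we prove vanishing above $\ell(\lambda)$ for the symplectic and orthogonal groups, where $\ell(\lambda)$ counts the positive roots that pair negatively with $\lambda$. We also prove the following for the bundles $\Vc(\lambda)=G\times^PV_L(\lambda)^*$ considered in \cite{Gr}.

\begin{thm*}[Theorem \ref{generic}]
Let $G$ be semisimple and simply connected, and let $P$ be a parabolic subgroup with Levi factor $L$. For $L$-dominant $\lambda$ outside finitely many affine hyperplanes, $H^i(T^*(G/P),\pi^*\Vc(\lambda))\ne0$ if and only if $0\le i\le\ell(\lambda)$, and the top group is generated in degree zero.
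\end{thm*}

We do not compute the characters of the individual groups. Nor do we have a closed formula for $d(\lambda)$ for every weight, although its definition involves only finitely many finite-dimensional groups. We do not know whether Theorem \ref{rigid} holds for line bundles in other types.

\section{Cohomology on the cotangent bundle of the flag variety}

This section proves the three main theorems. Subsection \ref{sep} studies how cohomology on the Grothendieck resolution varies with the eigenvalues. Subsection \ref{ind} compares the minimal free complexes for $n$ and $n-1$. The two subsections are independent of each other.

We write a flag as $0=F_0\subset\dots\subset F_n=V$ and identify
\[
T^*\Fl=\{(F,x):xF_j\subset F_{j-1}\}\ \subset\ \tg:=\{(F,x):xF_j\subset F_j\}\ \subset\ \Fl\times\g.
\]
Put $\Oc(\lambda)=\bigotimes_j(F_j/F_{j-1})^{-\lambda_j}$. For weakly decreasing $\mu\in\Z^n$, let $\Sigma^\mu V^*$ be the irreducible module $H^0(\Fl,\Oc(\mu))$. Bott's theorem says that $\Oc(\lambda)$ has no cohomology unless the integers $\lambda_j-j$ are distinct. In that case its only cohomology lies in degree $\#\{a<b:\lambda_a-a<\lambda_b-b\}$ and equals $\Sigma^\mu V^*$, where $(\mu_j-j)_j$ is the decreasing rearrangement of $(\lambda_j-j)_j$.

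Let $X$ be a projective variety and let $E\subset X\times\g$ be a subbundle. Write $\pi:E\to X$ for the projection and $\xi=(\g/E)^*$. For a coherent sheaf $\Fc$ on $X$, set
\[
M^i(E,\Fc):=H^i\bigl(R\Gamma(E,\pi^*\Fc)\otimes^L_{\C[\g]}\C\bigr).
\]
Scaling on $\g$ gives these spaces a grading, which we call \emph{internal}. The next lemma is the standard geometric technique \cite[Chapter 5]{We03}, and holds for any vector space $\g$.

\begin{lem}\label{koszul}
\begin{enumerate}
\item $M^i(E,\Fc)=\bigoplus_pH^{i+p}(X,\bigwedge^p\xi\otimes\Fc)$, with the $p$th summand in internal degree $p$.
\item $H^i(E,\pi^*\Fc)=0$ for all $i>d$ if and only if $M^i(E,\Fc)=0$ for all $i>d$. In this case $M^d(E,\Fc)=H^d(E,\pi^*\Fc)\otimes_{\C[\g]}\C$.
\item $R\Gamma(E,\pi^*\Fc)$ is represented by a bounded graded complex with terms $\C[\g]\otimes M^i(E,\Fc)$. This holds equivariantly for any reductive group acting on the data.
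\end{enumerate}
\end{lem}

\begin{proof}
The Koszul complex $\bigwedge^\bullet\xi\boxtimes\Oc_\g$ resolves $\Oc_E$. It stays exact after tensoring with $\Fc$, because $E$ is flat over $X$. Its differentials vanish at $0\in\g$, which gives (1). The cohomology modules are finitely generated and graded, so (2) follows from right exactness of the tensor product and the graded Nakayama lemma. For (3), take a minimal graded free resolution, choosing generators equivariantly.
\end{proof}

Here are the main theorems.

\begin{thm}\label{rigid}
Let $\Fc\ne0$ be a coherent sheaf on $\Fl$. Then $\Supp\HH^{i+1}(\Fc)\subseteq\Supp\HH^i(\Fc)$ for all $i\ge0$, and $\HH^i(\Fc)\ne0$ if and only if $0\le i\le d(\Fc)$.
\end{thm}

\begin{thm}\label{vanishing}
For every $\lambda\in\Z^n$ and every $i>\ell_2(\lambda)$, we have $\HH^i(\lambda)=0$.
\end{thm}

\begin{thm}\label{generation}
For every $\lambda\in\Z^n$, the $\C[\g]$-module $\HH^{\ell(\lambda)}(\lambda)$ is generated by its degree-zero part $H^{\ell(\lambda)}(\Fl,\Oc(\lambda))$.
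\end{thm}

\subsection{Separating an eigenvalue}\label{sep}

Let $\ft=\C^n$, with standard basis $\varepsilon_1,\dots,\varepsilon_n$. Consider the proper map
\[
\nu:\tg\to\g\times\ft,\qquad(F,x)\mapsto(x,t),
\]
where $t_j$ is the scalar by which $x$ acts on $F_j/F_{j-1}$. Thus $T^*\Fl$ is the locus $t=0$, and $\nu$ is finite over the open set where the $t_j$ are distinct. Fix a coherent sheaf $\Fc$ on $\Fl$. Let $\widetilde\Fc$ be its pullback to $\tg$, and put $\Hc^j=R^j\nu_*\widetilde\Fc$.

Let $S\subset\{1,\dots,n\}$ have $m\ge1$ elements, and set
\[
U_S=\{(x,t)\in\g\times\ft:t_a\ne t_b\text{ for all }a\in S,\ b\notin S\}.
\]
Let $D$ be the variety of decompositions $V=V'\oplus V''$ with $\dim V'=m$. Let $\widetilde D\to D$ parametrize in addition complete flags $F'$ in $V'$ and $F''$ in $V''$. Let $\widetilde X\to\widetilde D$ be the vector bundle of operators $x=x'\oplus x''$ preserving both flags. Shuffling the flags by the rule
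\[
F_j=F'_{s(j)}\oplus F''_{j-s(j)},\qquad s(j)=|S\cap\{1,\dots,j\}|,
\]
defines compatible maps $\widetilde D\to\Fl$ and $\widetilde X\to\tg$. The second is an isomorphism over $U_S$. Its inverse is given by
\begin{equation}\label{split}
V'=\ker\prod_{a\in S}(x-t_a),\qquad V''=\ker\prod_{b\notin S}(x-t_b),
\end{equation}
with the flags induced by $F$. The inverse is regular because the two polynomials have invertible resultant on $U_S$, so the projections onto $V'$ and $V''$ depend regularly on $(x,t)$. Under this isomorphism, $\widetilde\Fc$ becomes the restriction of a sheaf $\mathcal G$ on $\widetilde X$ which is pulled back from $\widetilde D$.

\begin{lem}\label{separate}
Let $k=\min S$, and suppose that $(x,t)\in U_S\cap\Supp\Hc^d$. Then there are $b\ge d-(m-1)$ and $\eta\in\g$ such that
\[
(x+s\eta,\ t+s\varepsilon_k)\in\Supp\Hc^b
\]
for all but finitely many $s\in\C$.
\end{lem}

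\begin{proof}
Let $D_1\to D$ parametrize a line $R\subset V'$. Map $\widetilde X$ to $D_1\times\g\times\ft$ by remembering the decomposition, the line $R=F_1'$, the operator $x$ and the eigenvalues $t$. This map is proper. Let $Y$ be its image. We obtain
\[
\widetilde X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }\g\times\ft,\qquad\mathcal K^b:=R^bf_*\mathcal G.
\]
Over $U_S$ the composite is $\nu$, so $g$ is proper there. By \eqref{split}, a point of $U_S$ determines $V'$ and $V''$. Hence the fiber of $g$ over it lies in $\mathbf P(\ker(x-t_k))\subset\mathbf P(V')$. These fibers have dimension at most $m-1$, and $g$ is finite over the part of $U_S$ where $t_k$ differs from all other coordinates.

By the Leray spectral sequence, $(x,t)\in\Supp R^ag_*\mathcal K^b$ for some $a+b=d$. Necessarily $a\le m-1$, and some point $y\in\Supp\mathcal K^b$ lies over $(x,t)$.

Now consider the vector bundle on $D_1$ with fiber $\Hom(V/V'',R)\subset\g$. An element $\eta$ of this fiber kills $V''$ and preserves every flag $F'$ with $F'_1=R$. It acts on $F_1'$ by $\operatorname{tr}\eta$, and on the other successive quotients by zero. So the formula
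\[
x\mapsto x+\eta,\qquad t\mapsto t+(\operatorname{tr}\eta)\varepsilon_k
\]
defines an action of this bundle on $\widetilde X$ and on $Y$, commuting with $f$. The action does not move the point of $\widetilde D$, so it preserves $\mathcal G$. It therefore preserves $\Supp\mathcal K^b$.

Choose $\eta$ of trace one in the fiber at $y$. The translate of $y$ by $s\eta$ lies in $\Supp\mathcal K^b$ and maps to $z_s=(x+s\eta,t+s\varepsilon_k)$. For all but finitely many $s$, the point $z_s$ lies in $U_S$ and $t_k+s$ differs from the other coordinates. Near such a point $g$ is finite, so $\Hc^b=g_*\mathcal K^b$ there. Hence $z_s\in\Supp\Hc^b$.
\end{proof}

The next statement is stronger than Theorem \ref{rigid} requires. It says that if all classes of one degree extend to $\tg$, then there is no cohomology above that degree.

\begin{prop}\label{lifting}
Let $e\in\g$ be nilpotent and let $i\ge0$. Suppose that the restriction $H^i(\tg,\widetilde\Fc)\to\HH^i(\Fc)$ is surjective after localization at $(e,0)\in\g\times\ft$. Then $e\notin\Supp\HH^j(\Fc)$ for every $j>i$.
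\end{prop}

\begin{proof}
Represent $R\nu_*\widetilde\Fc$ by a bounded complex $C$ of finitely generated projective $\C[\g\times\ft]$-modules. The functions $t_1,\dots,t_n$ are linear and independent on each fiber of $\tg\to\Fl$, so they form a regular sequence on $\widetilde\Fc$. Hence
\begin{equation}\label{basechange}
H^j(C\otimes_{\C[\ft]}\C)=\HH^j(\Fc).
\end{equation}

Let $Q=\operatorname{coker}(C^i\to C^{i+1})$. Since $C^i$ and $C^{i+1}$ are flat over $\C[\ft]$,
\[
\operatorname{Tor}_1^{\C[\ft]}(Q,\C)=\operatorname{coker}\bigl(H^i(C)\to H^i(C\otimes_{\C[\ft]}\C)\bigr).
\]
By hypothesis this vanishes at $(e,0)$. The local criterion for flatness and the openness of the flat locus \cite[Theorems 22.3 and 24.3]{Ma} give an open neighborhood $U$ of $(e,0)$ on which $Q$ is flat over $\ft$. Consider the complex
\[
C'=[\,Q\to C^{i+2}\to C^{i+3}\to\cdots\,],
\]
with $Q$ in degree $i+1$. On $U$ its terms are flat over $\ft$, and its cohomology sheaves are the $\Hc^j$ with $j>i$.

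We claim that $\Sigma=U\cap\bigcup_{j>i}\Supp\Hc^j$ is empty. If not, choose $z=(x,t)\in\Sigma$ for which $t$ has as many distinct coordinates as possible. Since $\Hc^j$ vanishes for $j>0$ wherever $\nu$ is finite, some value occurs $m\ge2$ times among the $t_a$. Let $S$ be the set of all indices at which it occurs, and let $k=\min S$. Then $z\in U_S$.

Coordinates that are distinct at $z$ remain distinct near $z$. By the choice of $z$, the $m-1$ functions $t_a-t_k$ with $a\in S\setminus\{k\}$ therefore vanish on $\Sigma$ near $z$. So the ideal $I$ that they generate acts nilpotently on the cohomology of the stalk $C'_z$, and $R\Gamma_I(C'_z)\simeq C'_z$. By flatness, these functions form a regular sequence on each nonzero term of $C'_z$. The local cohomology $H^u_I$ of each term thus vanishes for $u<m-1$. Since $C'_z$ starts in degree $i+1$, we get
\[
H^j(C'_z)=0\qquad\text{for }j<(i+1)+(m-1).
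\]
As $z\in\Sigma$, it follows that $z\in\Supp\Hc^d$ for some $d\ge i+m$.

Lemma \ref{separate} now gives $b\ge i+1$ such that $(x+s\eta,t+s\varepsilon_k)\in\Supp\Hc^b$ for general $s$. For general $s$ this point also lies in $U$, hence in $\Sigma$. Since $m\ge2$, it has one more distinct coordinate than $z$. This contradiction proves the claim.

Thus $C$ has no cohomology above degree $i$ at $(e,0)$. By \eqref{basechange} and right exactness, the same is true of $\HH^\bullet(\Fc)$ at $e$.
\end{proof}

\subsection{Minimal complexes}\label{ind}

Write $M^i(\lambda)=M^i(T^*\Fl,\Oc(\lambda))$. These graded $\mathrm{GL}(V)$-modules generate the terms of the minimal complex in Lemma \ref{koszul}(3). The following constraint holds for all of them, whatever the value of $i$.

\begin{lem}\label{window}
If $\Sigma^\mu V^*$ occurs in some $M^i(\lambda)$, then for every integer $c$,
\[
\#\{j:\mu_j-j\ge c\}\le\#\{j:\lambda_j>c\}.
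\]
\end{lem}

\begin{proof}
For $E=T^*\Fl$, the trace form identifies $\xi$ with the bundle of endomorphisms preserving the flag. It is filtered by the line bundles $\Oc(\varepsilon_b-\varepsilon_a)$, one for each pair $a\le b$. So $\bigwedge^p\xi\otimes\Oc(\lambda)$ is filtered by line bundles $\Oc(\kappa)$ with $\kappa_j\le\lambda_j+j-1$, that is, $\kappa_j-j<\lambda_j$, for every $j$. By Lemma \ref{koszul}(1) and Bott's theorem, $(\mu_j-j)_j$ is a rearrangement of $(\kappa_j-j)_j$ for one such $\kappa$.
\end{proof}

Let $n\ge2$ and write $\lambda=(a,\lambda')$ with $\lambda'\in\Z^{n-1}$. Set
\[
c_1=\#\{j:\lambda'_j\ge a+1\},\qquad c_2=\#\{j:\lambda'_j\ge a+2\}.
\]
Then $\ell(\lambda)=\ell(\lambda')+c_1$ and $\ell_2(\lambda)=\ell_2(\lambda')+c_2$. Let $\Rc$ be the tautological line bundle on $\mathbf P(V)$, and let $\Qc=V/\Rc$. Denote by $\mathcal M^b$ the graded vector bundle on $\mathbf P(V)$ associated with $\Qc$ and the $\mathrm{GL}_{n-1}$-module $M^b(\lambda')$. Define
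\[
N^{b,p,q}={\textstyle\bigwedge^p}V^*\otimes H^q(\mathbf P(V),\Rc^{p-a}\otimes\mathcal M^b),
\]
where the first factor has internal degree $p$.

\begin{prop}\label{step}
\begin{enumerate}
\item As a graded vector space, $M^i(\lambda)$ is isomorphic to a subquotient of $\bigoplus_{b+q-p=i}N^{b,p,q}$.
\item If $N^{b,p,q}\ne0$, then $q-p\le c_2$. If moreover $p\ge1$, then $q-p\le c_1-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E\subset\mathbf P(V)\times\g$ be the bundle of endomorphisms that kill $\Rc$. For this bundle $\xi=\Rc\otimes V^*$. Passing to the induced endomorphism of $\Qc$ gives a surjection of vector bundles $E\to\End(\Qc)$, which is in particular flat. The map
\[
f:T^*\Fl\to E,\qquad(F,x)\mapsto(F_1,x),
\]
is the base change along this surjection of the relative Springer map of $\Qc$.

Apply Lemma \ref{koszul}(3) to $\lambda'$, twist the resulting $\mathrm{GL}_{n-1}$-equivariant complex by the frame bundle of $\Qc$, and use flat base change. We find that $Rf_*\pi^*\Oc(\lambda)$ is represented by a bounded graded complex whose $b$th term is the pullback of $\Rc^{-a}\otimes\mathcal M^b$ to $E$. Filter this complex by $b$ and apply Lemma \ref{koszul}(1) to each term. The resulting spectral sequence gives (1).

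The bundle $\mathcal M^b$ is a sum of bundles $\Sigma^\mu\Qc^*$, with $\mu$ satisfying Lemma \ref{window} for $\lambda'$. The cohomology of $\Rc^{p-a}\otimes\Sigma^\mu\Qc^*$ is that of the line bundle $\Oc(a-p,\mu)$ on $\Fl$. By Bott's theorem it can be nonzero only in degree
\[
q=\#\{j:\mu_j-j>a-p\}.
\]
The integers $\mu_j-j$ are distinct. By Lemma \ref{window}, at most $c_2$ of them are $\ge a+1$, and at most $p$ of them lie in $[a-p+1,a]$. Hence $q\le c_2+p$. Likewise at most $c_1$ of them are $\ge a$, and for $p\ge1$ at most $p-1$ lie in $[a-p+1,a-1]$. Hence $q\le c_1+p-1$ in that case.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{rigid}]
If a nilpotent element $e$ lies outside $\Supp\HH^i(\Fc)$, then the hypothesis of Proposition \ref{lifting} holds trivially. So $e\notin\Supp\HH^{i+1}(\Fc)$, and the supports are nested.

It remains to find the top degree. The support of $\widetilde\Fc$ meets the locus where the $t_j$ are distinct, so $H^0(\tg,\widetilde\Fc)\ne0$. For $E=\tg$ we have $\xi=\Omega^1_{\Fl}$. By Lemma \ref{koszul}(1) and (2), the number $d(\Fc)$ is therefore defined, and it is the largest $d$ with $H^d(\tg,\widetilde\Fc)\ne0$. For this $d$, equation \eqref{basechange} gives $\HH^j(\Fc)=0$ for $j>d$ and
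\[
\HH^d(\Fc)=H^d(\tg,\widetilde\Fc)\otimes_{\C[\ft]}\C.
\]
This is nonzero by the graded Nakayama lemma. Since the supports are nested, $\HH^i(\Fc)\ne0$ for all $0\le i\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Lemma \ref{koszul}(2), we must show that $M^i(\lambda)=0$ for $i>\ell_2(\lambda)$. This is clear for $n=1$, when $T^*\Fl$ is a point. For $n\ge2$, induction and Proposition \ref{step}(2) show that $N^{b,p,q}\ne0$ implies
\[
b+q-p\le\ell_2(\lambda')+c_2=\ell_2(\lambda).
\]
Now apply Proposition \ref{step}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
By Theorem \ref{vanishing}, there is no cohomology above $\ell(\lambda)$. By Lemma \ref{koszul}(2) and the graded Nakayama lemma, it suffices to show that $M^{\ell(\lambda)}(\lambda)$ is concentrated in internal degree zero. This is clear for $n=1$.

Suppose that $N^{b,p,q}\ne0$ and $b+q-p=\ell(\lambda')+c_1$. We know that $b\le\ell(\lambda')$ and $q-p\le c_2\le c_1$. Hence $b=\ell(\lambda')$ and $q-p=c_1$, and Proposition \ref{step}(2) forces $p=0$. By induction $\mathcal M^b$ has internal degree zero, and therefore so does $N^{b,0,q}$. Proposition \ref{step}(1) completes the proof.
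\end{proof}

\section{Nonvanishing degrees and supports for line bundles}\label{applications}

We first decide when every degree up to the number of inversions occurs.

\begin{thm}\label{full}
The following are equivalent for $\lambda\in\Z^n$:
\begin{enumerate}
\item $\HH^i(\lambda)\ne0$ exactly for $0\le i\le\ell(\lambda)$;
\item $H^{\ell(\lambda)}(\Fl,\Oc(\lambda))\ne0$;
\item every inversion $a<b$ of $\lambda$ satisfies $\lambda_b-\lambda_a>b-a$.
\end{enumerate}
In particular, these hold for $N\lambda$ whenever $N\ge n$, for every $\lambda$.
\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by Bott's theorem. By Theorem \ref{generation}, (2) is equivalent to $\HH^{\ell(\lambda)}(\lambda)\neq0$. This is equivalent to (1) by Theorems \ref{rigid} and \ref{vanishing}.
\end{proof}

For other weights, cohomology can be detected on subsequences. For $S\subset\{1,\dots,n\}$, let $\lambda_S\in\Z^{|S|}$ be the subsequence indexed by $S$.

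\begin{prop}\label{super}
For every partition $\{1,\dots,n\}=S_1\sqcup\dots\sqcup S_r$ into nonempty sets,
\[
d(\lambda_{S_1})+\dots+d(\lambda_{S_r})\le d(\lambda)\le\ell_2(\lambda).
\]
\end{prop}

\begin{proof}
The upper bound follows from Theorems \ref{rigid} and \ref{vanishing}. For the lower bound it suffices to treat a subset $S$ and its complement $S'$. We use the notation of Subsection \ref{sep}, with $\Fc=\Oc(\lambda)$.

Let $h:\widetilde X\to D\times\g\times\ft$ be the map forgetting both flags. Over $U_S$, its image maps properly and injectively to $U_S$, by \eqref{split}. So $\Hc^j$ is there the direct image of $R^jh_*\mathcal G$ under a finite map. Locally over $D$, the map $h$ is given by the product of the maps $\nu$ for $V'$ and $V''$, and $\mathcal G=\Oc(\lambda_S)\boxtimes\Oc(\lambda_{S'})$.

The top direct images for the two factors lie in degrees $d(\lambda_S)$ and $d(\lambda_{S'})$. They are nonzero graded modules, so their supports contain the origin. Their supports are also stable under adding a scalar to the operator and to all its eigenvalues. By the K\"unneth formula, the point with $x'=0$ and $x''=1$, which lies in $U_S$, belongs to the support of $\Hc^{d(\lambda_S)+d(\lambda_{S'})}$.
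\end{proof}

Each $d(\lambda_S)$ is at least the degree of the Borel--Weil--Bott group of $\lambda_S$, if there is one. For example, if $\lambda$ has $r$ disjoint inversions with difference at least $2$, then $\HH^i(\lambda)\ne0$ for $0\le i\le r$. The case $r=1$, together with Theorem \ref{vanishing}, recovers Broer's criterion in type $A$.

As another example, take $\lambda=(0,1,\dots,n-1)$ with $n\geq2$. Then $\Oc(\lambda)$ has no cohomology on $\Fl$. Separating the even and odd entries shows that $\HH^i(\lambda)\ne0$ for all $0\le i\le\lfloor(n-1)^2/4\rfloor$.

The upper bound is not always attained. For $\lambda=(2,0,4)$ we have $\ell_2(\lambda)=2$, while Theorem \ref{full} and Proposition \ref{super} give $d(\lambda)=1$.

\begin{cor}\label{dolbeault}
For every $\lambda$, we have $H^q(\Fl,\Omega^p\otimes\Oc(\lambda))=0$ unless $-\ell_2(-\lambda)\le q-p\le\ell_2(\lambda)$.
\end{cor}

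\begin{proof}
The upper bound restates $d(\lambda)\le\ell_2(\lambda)$. The lower bound follows from it by Serre duality.
\end{proof}

Finally we determine all supports in the antidominant chamber. Let $\mathcal B_e\subset T^*\Fl$ be the Springer fiber over a nilpotent element $e$.

\begin{thm}
If $\lambda_{j+1}\ge\lambda_j+2$ for all $j$, then for every $i\ge0$,
\[
\Supp\HH^i(\lambda)=\{e\text{ nilpotent}:\dim\mathcal B_e\ge i\}.
\]
\end{thm}

\begin{proof}
Fix $e$ and put $b=\dim\mathcal B_e$. Near $e$, the direct images under the Springer map of all coherent sheaves vanish above degree $b$. This gives the inclusion $\subseteq$, and shows that the $b$th direct image is right exact near $e$.

Let $m_j=\dim(\ker e^j/\ker e^{j-1})$, so that $b=\sum_j\binom{m_j}2$. The complete flags refining $\ker e\subset\ker e^2\subset\cdots$ form a closed subvariety $Z\subset\mathcal B_e$. It is a product of flag varieties and has dimension $b$. By Bott's theorem $H^b(Z,\Oc(\lambda))\ne0$, so right exactness gives $e\in\Supp\HH^b(\lambda)$. Theorem \ref{rigid} then gives $e\in\Supp\HH^i(\lambda)$ for $0\le i\le b$.
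\end{proof}

\appendix
\section{Other groups and partial flag varieties}

Let $G$ be semisimple and simply connected, with Lie algebra $\g\simeq\g^*$. Let $P\supset B$ be a parabolic subgroup with Levi factor $L$. Let $\Phi_P$ be the set of positive roots that are not roots of $L$, and let $\rho$ be the half sum of the positive roots. Put
\[
\Oc(\lambda)=G\times^B\C_{-\lambda},\qquad\ell(\lambda)=\#\{\alpha>0:\langle\lambda,\alpha^\vee\rangle<0\}.
\]
For $L$-dominant $\lambda$, the bundle $\Vc(\lambda)=G\times^PV_L(\lambda)^*$ is the derived direct image of $\Oc(\lambda)$ under $\varphi:G/B\to G/P$.

\begin{thm}
If $G$ is a symplectic or spin group, then $H^i(T^*(G/B),\pi^*\Oc(\lambda))=0$ for every weight $\lambda$ and every $i>\ell(\lambda)$.
\end{thm}

\begin{proof}
We induct on the dimension of the defining representation $V$ of $\g$. The induction starts with the finite and abelian groups in the series, whose flag variety is a point.

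Let $G/P$ be the variety of isotropic lines $\Rc\subset V$, and let $E\subset G/P\times\g$ be the bundle of elements killing $\Rc$. Then $\xi=\Rc\otimes V$ in the symplectic case, and $\xi=\Rc\otimes V/\Rc$ in the orthogonal case. The bundle $E$ surjects onto the bundle of classical Lie algebras of $\Rc^\perp/\Rc$. The map $T^*(G/B)\to E$ is the base change of the corresponding relative Springer map.

Put $c=\#\{\alpha\in\Phi_P:\langle\lambda,\alpha^\vee\rangle<0\}$. Arguing as in Proposition \ref{step}(1) and using induction, it suffices to prove
\begin{equation}\label{onestep}
H^q(G/P,{\textstyle\bigwedge^p}\xi\otimes\Vc(\mu))=0\qquad\text{for }q-p>c,
\end{equation}
whenever $V_L(\mu)^*$ occurs in the minimal complex of $\Oc(\lambda)$ on $T^*(P/B)$.

By Lemma \ref{koszul}(1) and Bott's theorem, $\mu+\rho$ is $W_L$-conjugate to $\lambda+\rho-\sigma$, where $\sigma$ is a sum of distinct positive roots of $L$. The weight $\rho-\sigma$ lies in the convex hull of $W_L\rho$. Since $W_L$ permutes $\Phi_P$, it pairs positively with $\alpha^\vee$ for every $\alpha\in\Phi_P$. Hence at most $c$ roots $\alpha\in\Phi_P$ satisfy $\langle\mu+\rho,\alpha^\vee\rangle\le0$.

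Write $\mu+\rho=(m_1,\dots,m_r)$ in the usual coordinates. The pairings with $\Phi_P$ are positive multiples of the numbers $m_1-\tau$. Here $\tau$ runs over the list $\pm m_2,\dots,\pm m_r$, with an extra entry $0$ in types $B$ and $C$. Delete that extra entry, or delete $-m_r$ in type $D$. The remaining entries are distinct elements of $m_1+\Z$. So for every integer $s\ge0$, at most $s$ entries of the full list lie strictly between $m_1-s$ and $m_1$. By Bott's theorem, $\Rc^s\otimes\Vc(\mu)$ has no cohomology above degree $c+s$.

Taking $s=p$ proves \eqref{onestep} in the symplectic case. In the orthogonal case, $\bigwedge^p\xi$ has a left resolution with $j$th term $\bigwedge^{p-j}V\otimes\Rc^{p+j}$, and we take $s=p+j$.
\end{proof}

For partial flag varieties there can be gaps. For instance, Bott's theorem shows that the pullback of $\Oc_{\mathbf P^3}(-4)$ to $T^*\mathbf P^3$ has cohomology exactly in degrees $0$, $2$ and $3$. The following source of cohomology is available in general.

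\begin{lem}\label{translate}
Let $\lambda$ be $L$-dominant and let $\mu$ be a dominant character of $P$. If $H^i(G/B,\Oc(\lambda+\mu))\ne0$, then $H^i(T^*(G/P),\pi^*\Vc(\lambda))\ne0$.
\end{lem}

\begin{proof}
We use the following consequence of the theory of intertwining functors (\cite{BB}; see also \cite[Chapter 3]{Mi}). If a line bundle on $G/B$ has nonzero cohomology in degree $i$, then every quasi-coherent module over its sheaf of differential operators has no cohomology above degree $i$.

Let $\mathcal D$ be the sheaf of differential operators on the line bundle $\Vc(\mu)$. Then $\mathcal N=\Oc(\lambda)\otimes\varphi^*\mathcal D$ is a module over the differential operators on $\Oc(\lambda+\mu)$. Since $\Vc(\mu)$ is a simple $\mathcal D$-module, a nonzero global section gives a surjection $\mathcal D\to\Vc(\mu)$. This induces a surjection $\mathcal N\to\Oc(\lambda+\mu)$. Its kernel has no cohomology in degree $i+1$, so $H^i(G/B,\mathcal N)\ne0$.

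The order filtration on $\mathcal N$ has quotients $\Oc(\lambda)\otimes\varphi^*S^kT_{G/P}$. Hence $H^i(G/P,\Vc(\lambda)\otimes S^kT_{G/P})\ne0$ for some $k$.
\end{proof}

\begin{thm}\label{generic}
There is a finite union of affine hyperplanes, depending on $G$ and $P$, such that the following holds for every $L$-dominant $\lambda$ outside it. The group $H^i(T^*(G/P),\pi^*\Vc(\lambda))$ is nonzero if and only if $0\le i\le\ell(\lambda)$. For $i=\ell(\lambda)$ it is generated over $\C[\g]$ by $H^{\ell(\lambda)}(G/P,\Vc(\lambda))$.
\end{thm}

\begin{proof}
Let $\delta$ be the sum of the fundamental weights that are characters of $P$. For $\alpha\in\Phi_P$, put $s_\alpha=-\langle\lambda+\rho,\alpha^\vee\rangle/\langle\delta,\alpha^\vee\rangle$. We impose two conditions on $\lambda$:
\begin{enumerate}
\item[(a)] $|\langle\lambda,\alpha^\vee\rangle|>|\langle\rho+\sigma,\alpha^\vee\rangle|$ for every root $\alpha$ and every sum $\sigma$ of distinct roots, including $\sigma=0$;
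\item[(b)] $|s_\alpha-s_\beta|>1$ for all distinct $\alpha,\beta\in\Phi_P$.
\end{enumerate}
Each inequality fails only when a nonconstant rational affine function of $\lambda$ lies in a bounded interval. The integral weights that violate (a) or (b) therefore lie on finitely many affine hyperplanes.

Apply Lemma \ref{koszul} to $E=T^*(G/P)$. The cohomology of $\bigwedge^p\xi\otimes\Vc(\lambda)$ is that of a bundle on $G/B$ filtered by line bundles $\Oc(\lambda+\sigma)$. By (a), it lies in degree $\ell(\lambda)$ only. So $M^i$ is concentrated in internal degree $\ell(\lambda)-i$. This proves the vanishing above $\ell(\lambda)$ and the generation statement.

By (a), no $s_\alpha$ is zero and exactly $\ell(\lambda)$ of them are positive. For an integer $s\ge0$ different from all $s_\alpha$, the line bundle $\Oc(\lambda+s\delta)$ has nonzero cohomology in degree $\#\{\alpha\in\Phi_P:s_\alpha>s\}$. By (b), this number takes every value from $0$ to $\ell(\lambda)$. Lemma \ref{translate} now gives the nonvanishing.
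\end{proof}

\end{document}
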